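# A Muckenhoupt theorem for elliptic operators with complex measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\operatorname{div}A\nabla$ be uniformly elliptic on $\mathbb R^n$, with bounded complex coefficients. We characterize all weights $w$ for which $L$ has a bounded holomorphic functional calculus on $L^p(w)$. The condition is Muckenhoupt's, with the constant function replaced by local solutions of $L$ and $L^*$. A similar condition characterizes boundedness of the Riesz transform among all weights with $\log w\in\mathrm{BMO}$. This removes the compatibility hypothesis from the theorems of Auscher and Martell and determines the exact ranges of exponents in $(1,\infty)$, including the endpoints.

## 1. Introduction

Let $A$ be a bounded measurable complex matrix with $\operatorname{Re}A\xi\cdot\bar\xi\ge c|\xi|^2$, and let $L=-\operatorname{div}A\nabla$. Let $\vartheta<\pi/2$ be the angle of its numerical range, and write $\Sigma_\mu=\{z\neq0:|\arg z|<\mu\}$. Put $\mathcal R=\nabla L^{-1/2}$ and
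$$g_Lf=\Big(\int_0^\infty|L^{1/2}e^{-tL}f|^2dt\Big)^{1/2},\qquad G_Lf=\Big(\int_0^\infty|\nabla e^{-tL}f|^2dt\Big)^{1/2}.$$

A *weight* is any measurable function with $0<w<\infty$ a.e. Throughout, $1<p<\infty$. An operator defined on $L^2$ is *bounded on $L^p(w)$* if the norm inequality holds on $L^2\cap L^p(w)$.

Let $J_w$ and $K_w$ be the sets of $p\in(1,\infty)$ for which $e^{-tL}$ and $\sqrt t\,\nabla e^{-tL}$, respectively, are bounded on $L^p(w)$ uniformly in $t>0$. For $w=1$, their interiors are denoted by $(p_-,p_+)$ and $(q_-,q_+)$. Set
$$\mathcal W_w(a,b)=\{p\in(a,b):w\in A_{p/a}\cap RH_{(b/p)'}\}.$$

### Known results

Extending the unweighted theory [BK, Au], Auscher and Martell [AM, Theorems 4.2, 5.2, 7.2, 7.3] proved the following for $w\in A_\infty$.

* If $\mathcal W_w(p_-,p_+)\ne\emptyset$ and $p\in\operatorname{Int}J_w$, then $L$ has a bounded holomorphic functional calculus on $L^p(w)$, and $g_L$ defines an equivalent norm.
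* If $\mathcal W_w(q_-,q_+)\ne\emptyset$ and $p\in\operatorname{Int}K_w$, then $\mathcal R$ and $G_L$ are bounded on $L^p(w)$.

They leave the endpoints open, as well as the exact range for $\mathcal R$ when $w\ne1$ [AM, Remark 5.5]. They also ask whether $J_w$ and $\mathcal W_w(p_-,p_+)$ can have different endpoints [AM, §3].

Later work includes sharp constants within the classes $A_{p/a}\cap RH_{(b/p)'}$ [BFP], further operators [MP, Ch], degenerate coefficients [CMR] and two-weight estimates [YY]. To my knowledge, it neither removes the hypothesis $\mathcal W_w\neq\emptyset$ nor characterizes the admissible weights.

The closest characterizations are due to Shen, for real coefficients. In [S1], unweighted bounds for $\mathcal R$ with $p>2$ are characterized by a reverse Hölder inequality for solutions. In [S2], the same is done for the operator $\nabla L^{-1}\operatorname{div}$ on $L^2(w)$, for a given $w\in A_1$.

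### New results

For a cube $Q$ of side $\ell(Q)$, write $\langle f\rangle_{s,Q}=(|Q|^{-1}\int_Q|f|^s)^{1/s}$. Let $d\in\{0,1\}$, with $D=I$ if $d=0$ and $D=\nabla$ if $d=1$. Put
$$\mathcal H_d(L,Q)=\{Du:\ u\in H^1(Q),\ DLu=0\text{ in }Q\}.$$
Thus $\mathcal H_0$ consists of weak solutions, and $\mathcal H_1$ consists of gradients of solutions of $Lu=\text{constant}$.

**Definition.** Let $\omega=w^{1/p}$. We write $w\in A_p^d(L)$ if
$$\langle\omega H\rangle_{p,Q}\,\langle\omega^{-1}v\rangle_{p',Q}\le C\,\langle H\rangle_{2,2Q}\,\langle v\rangle_{2,2Q}\tag{1.1}$$
for all cubes $Q$, all $H\in\mathcal H_d(L,2Q)$ and all $v\in\mathcal H_0(L^*,2Q)$. Here $0\cdot\infty=0$.

For $H=v=1$, this is the $A_p$ condition.

**Theorem A.** *For an arbitrary weight $w$, the following are equivalent.*

* (a) $w\in A^0_p(L)$.
* (b) *The operators $e^{-tL}$, $t>0$, are uniformly bounded on $L^p(w)$.*
* (c) *For every $\mu\in(\vartheta,\pi)$ and $\varphi\in H^\infty(\Sigma_\mu)$, the operator $\varphi(L)$ has norm at most $C_\mu\|\varphi\|_\infty$ on $L^p(w)$.*
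* (d) *$g_L$ is bounded on $L^p(w)$.*

*In that case $\|g_Lf\|_{L^p(w)}\approx\|f\|_{L^p(w)}$ for $f\in L^2\cap L^p(w)$.*

**Theorem B.** *Suppose $\log w\in\mathrm{BMO}$, as holds for every $w\in A_\infty$. The following are equivalent.*

* (a) $w\in A^1_p(L)$.
* (b) *The operators $\sqrt t\,\nabla e^{-tL}$, $t>0$, are uniformly bounded on $L^p(w)$.*
* (c) *For every $\mu\in(\vartheta,\pi)$ and $\varphi\in H^\infty(\Sigma_\mu)$, the operator $\mathcal R\varphi(L)$ has norm at most $C_\mu\|\varphi\|_\infty$ on $L^p(w)$.*
* (d) *$G_L$ is bounded on $L^p(w)$.*
* (e) *$\mathcal R$ is bounded on $L^p(w)$.*

Condition (a) itself implies $\log w\in\mathrm{BMO}$. I do not know whether (b)–(e) of Theorem B do.

**Corollary C.** *For every $w\in A_\infty$, the sets $J_w$ and $K_w$ are open and are contained in $\{p:w\in A_p\}$. The set $J_w$ is the exact range of boundedness of the functional calculus and of $g_L$. The set $K_w$ is the exact range for $\mathcal R$ and for $G_L$.*

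In particular, the semigroup is not uniformly bounded on unweighted $L^{p_\pm}$ when $1<p_\pm<\infty$. I have not found this statement in the literature either.

Section 7 gives examples in which $\mathcal W_w$ is empty but the operators are bounded. It also answers the question of [AM, §3] affirmatively.

## 2. Preliminaries

It suffices to treat $\vartheta<\mu<\pi/2$, and we fix such a $\mu$. We use the following known facts, for both $L$ and $L^*$. For (F1)–(F3), see [Au].

**(F1)** $L$ has a bounded $H^\infty(\Sigma_\mu)$ calculus on $L^2$. If $\psi\in H^\infty(\Sigma_\mu)$ has power decay at $0$ and $\infty$, then $\int_0^\infty\|\psi(tL)f\|_2^2\frac{dt}t\lesssim\|f\|_2^2$. By the solution of the Kato problem [AHLMT], $\mathcal D(L^{1/2})=H^1$ and $\mathcal R$ is bounded on $L^2$. Moreover, for $F\in H^1$,
$$\mathcal RL^{1/2}F=\nabla F,\qquad -\operatorname{div}A\mathcal RF=L^{1/2}F,\qquad \mathcal R^*(A^*\nabla F)=(L^*)^{1/2}F.\tag{2.1}$$

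**(F2)** Let $\delta=\operatorname{dist}(E,F)>0$. Outside any sector of angle greater than $\vartheta$, the Gaffney estimates give
$$\|1_FD(z-L)^{-1}1_E\|_{2\to2}\lesssim|z|^{d/2-1}e^{-c\delta|z|^{1/2}}.$$
Suppose $\phi\in H^\infty(\Sigma_\mu)$ has power decay at infinity and $|\phi(z)|\le|z|^N$ with $N>0$. Cauchy's formula then gives
$$\|1_FD\phi(L)1_E\|_{2\to2}\le C_N\delta^{-2N-d}.\tag{2.2}$$

**(F3)** There is $q_0>2$ such that $H^1\subset L^{q_0}$, and such that $\mathcal R$ and the $H^\infty$ calculus are bounded on $L^{q_0}$.

**(F4)** Suppose $a>b>0$ and $\langle G\rangle_{a,Q}\le C\langle G\rangle_{b,2Q}<\infty$ whenever $2Q\subset\Omega$. Then, with another constant, $b$ can be replaced by any positive exponent [IN]. Also $a$ can be slightly increased, by Gehring's lemma [Gi, Ch. V].

**(F5)** If $\log\omega\in\mathrm{BMO}$, put $\omega_Q=\exp(|Q|^{-1}\int_Q\log\omega)$. There is $\gamma>0$ such that
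$$(\omega_R/\omega_Q)^{\pm1}\le C(\ell(Q)/\ell(R))^\gamma\qquad\text{for cubes }R\subset Q.\tag{2.3}$$
By the John–Nirenberg inequality, $\langle\omega^{\pm1}\rangle_{s,Q}\lesssim\omega_Q^{\pm1}$ for some $s>0$.

To *normalize* at $Q$ means to translate and dilate so that $Q$ is the unit cube centred at $0$, and to multiply $\omega$ by a constant so that $\omega_Q=1$. This changes neither the constants above nor those in our hypotheses.

## 3. The classes $A_p^d(L)$

When $\log\omega\in\mathrm{BMO}$, we say that $\mathrm{RH}_d(L,p,\omega)$ holds if
$$\langle\omega H\rangle_{p,Q}\le C\omega_Q\langle H\rangle_{2,2Q}\qquad\text{for all }Q\text{ and all }H\in\mathcal H_d(L,2Q).$$
By subdividing $Q$ and using (2.3), the dilation factor $2$ can be exchanged for any factor greater than $1$. The same applies to (3.2) below.

Testing the equation against a bump function shows that
$$\ell(Q)|Lu|\lesssim\langle\nabla u\rangle_{1,Q}\qquad\text{if }Lu\text{ is constant in }Q.\tag{3.1}$$

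**Lemma 3.1.** *We have $w\in A_p^d(L)$ if and only if $\log w\in\mathrm{BMO}$ and both $\mathrm{RH}_d(L,p,\omega)$ and $\mathrm{RH}_0(L^*,p',\omega^{-1})$ hold. In that case $\sigma=w^{1-p'}\in A_\infty$.*

*Proof.* Multiplying the two inequalities gives (1.1).

Conversely, assume (1.1). If $d=0$, let $H_Q=1$. If $d=1$, let $H_Q=\nabla u$, where $u\in H_0^1(2Q)$ solves $Lu=1/\ell(Q)$. Then $\langle H_Q\rangle_{2,2Q}\lesssim1\lesssim\langle H_Q\rangle_{1,Q}$, by the energy estimate and (3.1). Hence there is $\delta>0$ such that, whenever $E\subset Q$ and $|Q\setminus E|\le\delta|Q|$,
$$1\lesssim\frac1{|Q|}\int_E|H_Q|\le\langle\omega H_Q\rangle_{p,Q}\Big(\frac{\sigma(E)}{|Q|}\Big)^{1/p'}.$$
Comparing with (1.1) for $(H_Q,1)$ gives $\sigma(Q)\lesssim\sigma(E)<\infty$. This is a standard characterization of $A_\infty$.

It follows that $\log w\in\mathrm{BMO}$ and $\langle\omega^{-1}\rangle_{p',Q}\approx\omega_Q^{-1}$. The display with $E=Q$ gives $\langle\omega H_Q\rangle_{p,Q}\gtrsim\omega_Q$. Now take first $v=1$ and then $H=H_Q$ in (1.1). ∎

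The use of Gehring's lemma in the next proof follows Shen [S2].

**Lemma 3.2.** *Let $\log\omega\in\mathrm{BMO}$. Then*
$$\omega_Q\langle H\rangle_{2,Q}\lesssim\langle\omega H\rangle_{1,2Q},\qquad H\in\mathcal H_d(L,2Q).\tag{3.2}$$
*Moreover, $\mathrm{RH}_d(L,p,\omega)$ implies $\mathrm{RH}_d(L,q,\omega)$ for some $q>p$.*

*Proof.* For $d=0$, the Caccioppoli and Sobolev inequalities give $\langle H\rangle_{q_0,Q}\lesssim\langle H\rangle_{2,2Q}$. For $d=1$, the Caccioppoli and Sobolev–Poincaré inequalities, together with (3.1), give $\langle H\rangle_{2,Q}\lesssim\langle H\rangle_{b,2Q}$ for some $b<2$.

In both cases, (F4) yields $\langle H\rangle_{2,Q}\lesssim\langle H\rangle_{s/(1+s),2Q}$, with $s$ as in (F5). Hölder's inequality proves (3.2).

Combining (3.2) with $\mathrm{RH}_d(L,p,\omega)$, both with dilation factor $\sqrt2$, gives $\langle\omega H\rangle_{p,Q}\lesssim\langle\omega H\rangle_{1,2Q}$. Gehring's lemma now gives, for $H\in\mathcal H_d(L,4Q)$,
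$$\langle\omega H\rangle_{q,Q}\lesssim\langle\omega H\rangle_{p,2Q}\lesssim\omega_Q\langle H\rangle_{2,4Q}.\qquad∎$$

A Campanato-type iteration extends the inequality to functions that are not solutions.

**Lemma 3.3.** *If $\mathrm{RH}_d(L,q,\omega)$ holds, there is $m\geq1$ such that, for all cubes $Q$ and all $U\in\bigcap_k\mathcal D(L^k)$,*
$$\langle\omega DU\rangle_{q,Q}\lesssim\omega_Q\sum_{k=0}^m\ell(Q)^{2k}\langle DL^kU\rangle_{2,4^mQ}.$$

*Proof.* Normalize at $Q$. Let $\Delta_j$ be the family of its dyadic subcubes of side $2^{-j}$. For $\kappa\ge1$, put
$$[G]_{j,\kappa}=\Big(\sum_{R\in\Delta_j}|R|\,\omega_R^q\langle G\rangle_{2,\kappa R}^q\Big)^{1/q}.$$
For $R\in\Delta_j$, let $u_R\in U+H^1_0(4\kappa R)$ solve $Lu_R=c_R$. Here $c_R=0$ if $d=0$, and $c_R$ is the mean of $LU$ on $4\kappa R$ if $d=1$. The energy and Poincaré inequalities give
$$\langle D(U-u_R)\rangle_{2,4\kappa R}\lesssim4^{-j}\langle DLU\rangle_{2,4\kappa R}.\tag{3.3}$$

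Put $H_Q=Du_Q$. For $R\neq Q$, put $H_R=Du_R-Du_{R^+}$, where $R^+$ is the parent of $R$. Then $H_R\in\mathcal H_d(L,4\kappa R)$. For $R\in\Delta_i$ and $j\ge i$, inequality (3.2), bounded overlap and the hypothesis give
$$\sum_{S\in\Delta_j,\,S\subset R}|S|\omega_S^q\langle H_R\rangle^q_{2,\kappa S}\lesssim\int_{2\kappa R}|\omega H_R|^q\lesssim|R|\omega_R^q\langle H_R\rangle^q_{2,4\kappa R}.$$
On $\kappa S$ we have $DU=D(U-u_S)+\sum_{R\supseteq S}H_R$. Summing by generations and using (3.3), we obtain
$$[DU]_{j,\kappa}\lesssim[DU]_{0,4\kappa}+\sum_{i=0}^j4^{-i}[DLU]_{i,4\kappa}.\tag{3.4}$$
Also $\sum_{S\in\Delta_j}1_SDu_S\to DU$ in $L^2(Q)$, by (3.3). The same telescoping sum with $\kappa=1$ and Fatou's lemma give
$$\|\omega DU\|_{L^q(Q)}\lesssim[DU]_{0,4}+\sum_{i\ge0}4^{-i}[DLU]_{i,4}.\tag{3.5}$$

Choose $m\ge\gamma+n/2$ and put $B=\sum_{k\le m}\langle DL^kU\rangle_{2,4^mQ}$. We claim that
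$$[DL^kU]_{j,4^k}\lesssim2^{jk}B\qquad(j\geq0,\ 1\le k\le m).$$
For $k=m$ this follows from (2.3). The other cases follow by downward induction, applying (3.4) to $L^kU$. Inserting the case $k=1$ in (3.5) finishes the proof. ∎

## 4. Sufficiency

Fix $\varphi\in H^\infty(\Sigma_\mu)$ with $\|\varphi\|_\infty\le1$. Let $\psi(z)=z^Ne^{-z}$, with $N$ an integer, and put $\Psi_t=t^dD\varphi(L)\psi(t^2L)$. Since $DL^{-d/2}$ is bounded on $L^2$, (F1) and duality give
$$\Big\|\int_0^\infty\Psi_tF_t\frac{dt}t\Big\|_2^2\lesssim\int_0^\infty\|F_t\|_2^2\frac{dt}t.\tag{4.1}$$
For dyadic cubes $R$, put $\widehat R=R\times(\ell(R)/2,\ell(R)]$, and define
$$\mathcal Gg=\Big(\sum_R\frac{1_R}{\omega_R^2|R|}\iint_{\widehat R}|\Psi_t^*g|^2\frac{dx\,dt}t\Big)^{1/2}.$$

**Proposition 4.1.** *If $\mathrm{RH}_d(L,p,\omega)$ holds and $N$ is large, then $\|\mathcal Gg\|_{p'}\lesssim\|g/\omega\|_{p'}$ for $g\in L^2$, uniformly in $\varphi$.*

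The proof adapts the duality argument of [BK, HM]. We stop on the weight as well as on the function, so that no weighted estimate is needed as a starting point.

*Proof.* Take $q>p$ from Lemma 3.2 and $m$ from Lemma 3.3. Put $\kappa=4^m$ and $s=q'<p'$, and let $N>m+\gamma+n$. Let $\mathcal M=M(|g/\omega|^s)^{1/s}$, where $M$ is the Hardy–Littlewood maximal operator. Define $\mathcal G_Q$ by restricting the sum in $\mathcal G$ to $R\subseteq Q$.

*Claim.* For each $\varepsilon>0$ there is $K_\varepsilon$ such that
$$|\{\mathcal G_Qg>K_\varepsilon\}|\le\varepsilon|Q|$$
for every dyadic $Q$ containing a point where $\mathcal M\le1$.

We first show that the claim suffices. Restrict the sum in $\mathcal G$ to finitely many cubes. Then $\{\mathcal Gg>\lambda\}$ is the union of the maximal dyadic cubes $Q$ for which the terms with $R\supseteq Q$ sum to more than $\lambda^2$ on $Q$. On each such cube, $(\mathcal Gg)^2\le\lambda^2+(\mathcal G_Qg)^2$. Therefore
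$$|\{\mathcal Gg>2\lambda\}|\le\varepsilon|\{\mathcal Gg>\lambda\}|+|\{\mathcal M>\lambda/K_\varepsilon\}|.$$
Taking $\varepsilon=2^{-p'-1}$ and integrating gives $\|\mathcal Gg\|_{p'}\lesssim\|\mathcal M\|_{p'}\lesssim\|g/\omega\|_{p'}$. Monotone convergence removes the restriction.

*Step 1: stopping cubes.* Normalize at $Q$, multiplying $g$ by the same constant as $\omega$. Call a unit dyadic cube $S$ *near* if $2\kappa S$ meets $Q$, and *far* otherwise. For far cubes, put $d_S=1+\operatorname{dist}(S,Q)$. By (2.3) and the assumption on $\mathcal M$,
$$\omega_S\langle g/\omega\rangle_{s,S}\lesssim d_S^{2\gamma+n}.\tag{4.2}$$

Inside the near cubes, *select* the maximal dyadic cubes $S$ with $\langle g/\omega\rangle_{s,S}>K$ or $|\log\omega_S|>K$. The integral of $|g/\omega|^s+|\log\omega|$ over the near cubes is bounded. So, for large $K$, the selected cubes are proper subcubes of total measure $O(1/K)$. By maximality,
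$$\omega_S\langle g/\omega\rangle_{s,S}\le C_K\qquad\text{for selected }S.\tag{4.3}$$
On the rest of the near cubes, $|g|\le Ke^K$ a.e.

Let $Z$ be the union of the cubes $(2\kappa+2)S$ with $S$ selected. Fix $K$ so that $|Z|\le\varepsilon/2$. From now on, constants may depend on $K$.

Let $\Gamma$ be the union of the boxes $\widehat R$ with $R\subseteq Q$ and $R\not\subset Z$. These cubes satisfy $\omega_R\ge e^{-K}$. Moreover,
$$\Gamma\cap\big(2\kappa S\times(0,\ell(S)]\big)=\emptyset\qquad\text{for selected }S.\tag{4.4}$$
By Chebyshev's inequality on $Q\setminus Z$, it suffices to prove $\iint_\Gamma|\Psi_t^*g|^2\frac{dx\,dt}t\lesssim1$.

*Step 2: duality.* Take $F$ supported in $\Gamma$, vanishing for small $t$, with $\iint|F|^2\frac{dx\,dt}t\le1$. Put
$$U=\int_0^1t^d\varphi(L)\psi(t^2L)F_t\frac{dt}t.$$
We must bound $\int|g||DU|$. By (4.1), $\|DU\|_2\lesssim1$. This controls the unselected part of the near cubes.

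For a selected or far cube $S$ of side $r$, Hölder's inequality and Lemma 3.3 give
$$\int_S|g||DU|\lesssim|S|\,\omega_S\langle g/\omega\rangle_{s,S}\sum_{k=0}^m\langle r^{2k}DL^kU\rangle_{2,\kappa S}.\tag{4.5}$$
Here
$$r^{2k}DL^kU=\int_0^1(r/t)^{2k}\Psi_t^kF_t\frac{dt}t,\qquad \Psi^k_t=t^dD\varphi(L)(t^2L)^k\psi(t^2L).\tag{4.6}$$
The operators $\Psi^k_t$ are uniformly bounded on $L^2$. By (2.2), their norm between sets at distance $\delta$ is $O((t/\delta)^{2N})$.

For far cubes, the sum in (4.5) is therefore $O(d_S^{-2N})$. By (4.2), their total contribution is bounded.

For selected cubes, put
$$\Phi=|DU|^2+\int_0^1\Big(|F_t|^2+\sum_{k=1}^m|\Psi_t^kF_t|^2\Big)\frac{dt}t,$$
so that $\|\Phi\|_1\lesssim1$. We show that every term of the sum in (4.5) is at most $C\inf_S(M\Phi)^{1/2}$.

This is clear for $k=0$. For $k\ge1$, the part $t>r$ of (4.6) is pointwise at most $C\Phi^{1/2}$, by Cauchy–Schwarz. By (4.4), the part $t\le r$ has $L^2$ average on $\kappa S$ at most
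$$C\sum_{j\ge1}2^{jn/2}\int_0^r\Big(\frac rt\Big)^{2k}\Big(\frac t{2^jr}\Big)^{2N}\langle F_t\rangle_{2,2^{j+1}\kappa S}\frac{dt}t\lesssim\inf_S(M\Phi)^{1/2}.$$
By (4.3) and Kolmogorov's inequality, the selected cubes contribute at most
$$C\int_Z(M\Phi)^{1/2}\lesssim|Z|^{1/2}\|\Phi\|_1^{1/2}\lesssim1.\qquad∎$$

**Proof of (a)⇒(c) in both theorems.** By Lemma 3.1, Proposition 4.1 applies to $(L,d,p,\omega,\varphi)$. It also applies to $(L^*,0,p',\omega^{-1},1)$, with the same large $N$. Call the second square function $\widetilde{\mathcal G}$.

The reproducing formula and Cauchy–Schwarz give, for $f,g\in L^2$,
$$|(DL^{-d/2}\varphi(L)f,g)|=c\Big|\int_0^\infty(\psi(t^2L)f,\Psi_t^*g)\frac{dt}t\Big|\lesssim\int\widetilde{\mathcal G}f\;\mathcal Gg\lesssim\|\omega f\|_p\|g/\omega\|_{p'}.$$
This proves (c). ∎

**Consequences of (c).** Taking $\varphi(z)=(tz)^{d/2}e^{-tz}$ gives (b). In Theorem B, taking $\varphi=1$ gives (e).

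To prove (d), let $\theta_0(z)=z^{1/2}e^{-z}$ and $\theta_1(z)=z\theta_0'(z)$. All finite sums $\sum_j\pm\theta_i(2^jsz)$ are uniformly bounded in $H^\infty(\Sigma_\mu)$. By Khintchine's inequality, the operators
$$S_{i,s}f=\Big(\sum_{j\in\mathbb Z}|DL^{-d/2}\theta_i(2^jsL)f|^2\Big)^{1/2}$$
are uniformly bounded on $L^p(w)$. For $1\le t\le2$,
$$\theta_0(2^jtL)=\theta_0(2^jL)+\int_1^t\theta_1(2^jsL)\frac{ds}s.$$
Hence $g_Lf$ (if $d=0$) or $G_Lf$ (if $d=1$) is pointwise at most $S_{0,1}f+\int_1^2S_{1,s}f\frac{ds}s$. This proves (d).

Finally, $w\in A_p^0(L)$ is equivalent to $w^{1-p'}\in A_{p'}^0(L^*)$. The lower bound for $g_L$ therefore follows from $|(f,h)|\le2\int g_Lf\,g_{L^*}h$. ∎

## 5. Three unweighted lemmas

For a cube $\Omega$, let $\mathcal E^m(\Omega)$ be the space of functions $U$ such that $U,LU,\dots,L^mU\in H^1(\Omega)$, with $L$ applied successively in the weak sense. It is a Banach space under the norm
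$$\|U\|_{m,\Omega}=\sum_{k=0}^m\ell(\Omega)^{2k}\big(\langle L^kU\rangle_{2,\Omega}+\ell(\Omega)\langle\nabla L^kU\rangle_{2,\Omega}\big).$$
In this section, $Q$ is the unit cube centred at $0$, and $\Omega'\Subset\Omega$ are fixed dilates of $Q$.

**Lemma 5.1.** *Let $t>0$ and $W\in\mathcal E^{k-1}(\Omega)$, and put $W_j=(1+tL)^jW$. If $W_k=0$ in $\Omega$, then for every $m$,*
$$\|W\|_{m,\Omega'}\le Ce^{-c/\sqrt t}\sum_{j<k}\|W_j\|_{L^2(\Omega)}.$$

*Proof.* Test $W_j+tLW_j=W_{j+1}$ against $\eta^2W_j$, where $\eta$ is a real cutoff. Downward induction on $j$ gives
$$\sum_{j<k}\big(\|\eta W_j\|_2+\sqrt t\,\|\eta\nabla W_j\|_2\big)\le C\sqrt t\sum_{j<k}\|W_j\nabla\eta\|_2.$$
Thus shrinking the cube by a large multiple of $\sqrt t$ halves the sum of the $L^2$ norms. For small $t$, repeat this about $c/\sqrt t$ times. A last application with a fixed cutoff controls the gradients, and this application alone suffices when $t\gtrsim1$. Finally, each $(tL)^iW$ is a fixed linear combination of $W_0,\dots,W_{k-1}$. ∎

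**Lemma 5.2.** *Let $h\in L^2$ and $g\in L^2(\mathbb R^n;\mathbb C^n)$. The following hold whenever the right-hand sides are finite.*

1. $\|\varphi(L)h\|_{m,\Omega'}\lesssim\|\varphi\|_\infty(\|h\|_2+\|h\|_{m+1,\Omega})$ *for $\varphi\in H^\infty(\Sigma_\mu)$.*
2. *$\mathcal Rh=\nabla V$ in $\Omega'$, with* $\|V\|_{m,\Omega'}\lesssim\|h\|_2+\|h\|_{m+1,\Omega}$.
3. $\|\mathcal R^*g\|_{m,\Omega'}\lesssim\|g\|_2+\|\operatorname{div}g\|_{m+1,\Omega}$.

*Proof.* (1) Assume both factors on the right equal $1$. Let $k=m+1$, $0<t\le1$ and $\Omega'\Subset\Omega''\Subset\Omega$. The equation for $u=(1+tL)^{-k}h$ shows recursively that $u\in\mathcal E^{2k}(\Omega)$, and that $\|(tL)^iu\|_{L^2(\Omega)}\lesssim1$ for $i\le2k$.

Apply Lemma 5.1 to $W=L^ku-(1+tL)^{-k}(1_\Omega L^kh)$, for which $\|W_j\|_{L^2(\Omega)}\lesssim t^{-k}$. It follows that $h_t=(tL)^k(1+tL)^{-k}h$ satisfies
$$\|h_t\|_{L^2(\Omega'')}\lesssim t^k,\qquad\|h_t\|_2\lesssim1.$$
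For a suitable multiple $\zeta$ of $z^ke^{-z}$, the reproducing formula reads
$$\varphi(L)h=(\chi\varphi)(L)h+\int_0^1\varphi(L)\zeta(tL)h_t\frac{dt}t,$$
where $\chi$ is bounded and decays exponentially at infinity. The first term is bounded in $\mathcal D(L^{m+1})$. In the integral, split $h_t$ into its parts on and off $\Omega''$, and use (2.2) for the second part. The integrand then has $\mathcal E^m(\Omega')$ norm $O(t^{k-m-1/2})=O(t^{1/2})$, which proves (1).

(2) Let $\varphi(z)=z^{-1/2}(1-e^{-z})$, so that $\mathcal Rh=\nabla\varphi(L)h+\mathcal Re^{-L}h$. Part (1) handles the first term. The second is an $L^2$ limit of gradients, so in $\Omega'$ it equals $\nabla V_1$ with $V_1$ of mean zero. By (2.1), $LV_1=L^{1/2}e^{-L}h$. Hence $\|V_1\|_{m,\Omega'}\lesssim\|h\|_2$.

(3) Put $h=-(1+L^*)^{-1}\operatorname{div}g$. Taking adjoints in the preceding decomposition gives, in the weak sense,
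$$\mathcal R^*g=(1+L^*)\varphi(L^*)h+e^{-L^*}\mathcal R^*g.$$
All local norms in part (3) are those associated with $L^*$. Since $L^*h=-\operatorname{div}g-h$, the right side of (3) controls $\|h\|_2+\|h\|_{m+2,\Omega}$. Apply (1) to $L^*$, with $m+1$ in place of $m$. ∎

The next lemma is a Runge approximation theorem for $L^{1/2}$. Results of this kind go back to [DSV]; see [GLX] for variable coefficients. Unique continuation is unavailable here, so we use Carleman's device of multiplying by an outer function, applied in the spectral parameter. Put
$$\|f\|_\star=\|f\|_{q_0}+\sup_{K\ge1}K\|1_{\{|x|>K\}}f\|_2.$$

**Lemma 5.3.** *Given $m,k\ge1$ and $\varepsilon>0$, there is $C_\varepsilon$ with the following property. If $L^mP=0$ in $8Q$ and $\|P\|_{m,8Q}\le1$, then there is $W\in\mathcal D(L)$ with*
$$\|W-P\|_{k,5Q}+\|L^{1/2}W\|_{k,5Q}\le\varepsilon,\qquad\|L^{1/2}W\|_\star+\|\nabla L^{1/2}W\|_\star\le C_\varepsilon.$$

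*Proof.* Write $\Lambda=L^{1/2}$ and $h=1_{8Q}P$. For $\operatorname{Re}z\ge0$, $z\neq0$, set
$$P_z=\sum_{j=0}^{m-1}z^{-2j-2}L^jP,\qquad Y(z)=\big(P_z,\ zP_z-(z+\Lambda)^{-1}h\big).$$
Note that $(z^2-L)P_z=P$ in $8Q$.

The function $\lambda\mapsto(z+\lambda^{1/2})^{-1}$ has $H^\infty(\Sigma_\mu)$ norm $O(1/|z|)$ and depends holomorphically on $z$. By Lemma 5.2(1), $Y$ is holomorphic with values in $\mathcal E^k(5Q)^2$, and
$$\|(z+\Lambda)^{-1}h\|_{k,5Q}\lesssim|z|^{-1},\qquad\|Y(z)\|\lesssim|z|^{-1}+|z|^{-2m}.$$

Solving a Vandermonde system, choose $c_1,\dots,c_{2m}$ with $\sum_lc_ll^{-j}=\delta_{j2}$ for $1\le j\le2m$. Then
$$\tau^2\sum_lc_lY(l\tau)=(P,0)+O(\tau)\qquad(\tau\downarrow0).$$
It therefore suffices to approximate $Y(a)$, for each fixed $a>0$, by pairs $(W,\Lambda W)$.

For $z=iy$, put $G_z=(z^2-L)^{-1}h$. Then $\Lambda G_z=zG_z-(z+\Lambda)^{-1}h$, so
$$(G_z,\Lambda G_z)-Y(z)=\big(G_z-P_z,\ z(G_z-P_z)\big).$$
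The function $G_z-P_z$ is annihilated by $y^2+L$ in $8Q$. By Lemma 5.1,
$$\|(G_{iy},\Lambda G_{iy})-Y(iy)\|\le C(1+|y|^{-2m})e^{-c|y|}.\tag{5.1}$$

Let $O_B$ be the bounded outer function in the right half-plane with $\log|O_B(iy)|=\frac c2\min(|y|,B)$. Then
$$\log|O_B(a)|=\frac c{2\pi}\int_{\mathbb R}\frac{a\min(|y|,B)}{a^2+y^2}\,dy\longrightarrow\infty\qquad(B\to\infty).$$
Put $\chi(z)=O_B(z)z^{2m}(1+z)^{-2m-1}$. The function $\chi Y$ is bounded and is $O(|z|^{-2})$ at infinity. Cauchy's formula gives
$$Y(a)=\int_{\mathbb R}\beta(y)Y(iy)\,dy,\qquad\beta(y)=\frac{\chi(iy)}{2\pi\chi(a)(a-iy)}.$$
Define $W=\int\beta(y)G_{iy}\,dy$. Since $|\beta(y)|\le C_{a,B}\,y^2(1+|y|)^{-4}$, the integral converges in $\mathcal D(L)$. By (5.1),
$$\|(W,\Lambda W)-Y(a)\|\le\frac C{a|\chi(a)|}.$$
This tends to $0$ as $B\to\infty$, uniformly in $P$.

Finally, $\Lambda W=\phi(L)h$, where
$$\phi(\lambda)=-\int_{\mathbb R}\frac{\beta(y)\lambda^{1/2}}{y^2+\lambda}\,dy,\qquad|\phi(\lambda)|\le C_{a,B}\min(|\lambda|^{1/2},|\lambda|^{-1/2}).$$
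Also $\nabla\Lambda W=\mathcal R(\lambda^{1/2}\phi)(L)h$. The $L^{q_0}$ bounds follow from (F3), and the tail bounds from (2.2). ∎

## 6. Necessity

### 6.1. Reduction to resolvents

In either theorem, each of (b) and (d) implies the following condition.

**(r)** *For each integer $k\ge2$, the operators $t^{d/2}D\,tL(1+tL)^{-k}$, $t>0$, are uniformly bounded on $L^p(w)$.*

For (b), use $tL(1+tL)^{-k}=(1+tL)^{1-k}-(1+tL)^{-k}$ and
$$(1+tL)^{-j}=\frac1{(j-1)!}\int_0^\infty s^{j-1}e^{-s}e^{-stL}\,ds.$$

For (d), the Paley–Wiener theorem gives $h\in L^2(0,\infty)$ with Laplace transform $z^{(1+d)/2}(1+z)^{-k}$. By the functional calculus,
$$t^{d/2}D\,tL(1+tL)^{-k}f=\int_0^\infty t^{-1/2}h(s/t)\,DL^{(1-d)/2}e^{-sL}f\,ds.$$
The right side is pointwise at most $\|h\|_2\,g_Lf$ if $d=0$, and at most $\|h\|_2\,G_Lf$ if $d=1$.

**Lemma 6.1.** *If $d=0$ and (r) holds, then $\log w\in\mathrm{BMO}$.*

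*Proof.* The argument is a quantitative form of Ouhabaz's invariance criterion [Ou, Ch. 2].

Let $b=\log\omega$, and rescale a given cube $Q$ to the unit cube. Let $\alpha\le\beta$ be $1/8$- and $7/8$-quantiles of $b$ on $Q$. The John–Strömberg theorem [St] says that $b\in\mathrm{BMO}$ if, on three quarters of each cube, $b$ stays within a fixed distance of a constant. So it suffices to bound $\beta-\alpha$.

Fix $\eta\in C_c^\infty(2Q)$ with $0\le\eta\le1$ and $\eta=1$ on $Q$. For $\alpha\le\lambda<\beta$, put
$$E=\{b\le\lambda\},\qquad f=\eta1_E,\qquad g=\eta1_{E^c},\qquad u_t=(1+tL)^{-1}f.$$
Testing the equation for $u_t$ against $u_t-\eta=(u_t-f)-g$ gives
$$\|u_t-f\|_2^2+ct\|\nabla u_t\|_2^2\le|(u_t,g)|+Ct.$$

Suppose $|(u_t,g)|\le t$. Then $\|u_t-1_E\|_{L^2(Q)}\lesssim\sqrt t$ and $\|\nabla u_t\|_2\lesssim1$. The function $v=\min(1,(3\operatorname{Re}u_t-1)_+)$ has nonzero gradient only on a subset of $Q$ of measure $O(t)$. Hence
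$$\|\nabla v\|_{L^1(Q)}+\|v-1_E\|_{L^1(Q)}\lesssim\sqrt t.$$
Both $E$ and $E^c$ occupy at least $1/8$ of $Q$, so this contradicts Poincaré's inequality for small $t$. Thus $|(u_{t_0},g)|>t_0$ for some $t_0>0$ independent of $Q$ and $\lambda$.

On the other hand, $\|u_t\|_{L^2(2Q)}^2\lesssim\|u_t\|_2\|\partial_1u_t\|_2\lesssim t^{-1/2}$. So $|(u_{t_1},g)|\le t_0/2$ for a fixed large $t_1$. The operator
$$T=(1+t_0L)^{-1}-(1+t_1L)^{-1}=\int_{t_0}^{t_1}tL(1+tL)^{-2}\frac{dt}t$$
is bounded on $L^2$ and on $L^p(w)$, and $|(Tf,g)|\ge t_0/2$.

Suppose $\beta-\alpha>N^2$ for an integer $N$. By the pigeonhole principle, we can choose $\lambda$ so that $|2Q\cap\{\lambda<b\le\lambda+N\}|\le2^n/N$. Use the $L^2$ bound for the part of $g$ on this set and the weighted bound for the rest. This gives $t_0/2\le C(N^{-1/2}+e^{-N})$, which bounds $N$. ∎

From now on, $\log w\in\mathrm{BMO}$ in both theorems.

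### 6.2. A criterion for the reverse Hölder inequality

**Proposition 6.2.** *Suppose that for every $m\ge1$ and $\varepsilon>0$ there is $C_\varepsilon$ with the following property. After normalizing at any cube $Q$, for each $P$ with $L^mP=0$ in $8Q$ and $\|P\|_{m,8Q}\le1$, there are a linear operator $T$ on $L^2$ and a scalar or vector function $f$ such that:*

1. *$\|\omega Tg\|_p\le C_\varepsilon\|\omega g\|_p$ for all $g\in L^2$, and $\|f\|_\star\le C_\varepsilon$;*
2. *$Tf=D(P-V)$ in $2Q$, with $\|V\|_{m,2Q}\le\varepsilon$;*
3. *for every measurable $E$, $T(1_Ef)=DV_E$ in $2Q$, with $\|V_E\|_{m,2Q}\le C_\varepsilon\|1_Ef\|_2$.*

*Then $\mathrm{RH}_d(L,p,\omega)$ holds.*

*Proof. Step 1: truncation.* Let $E=\{|x|>K\}\cup\{|f|>K'\}\cup\{\omega>K'\}$. Since $\log\omega\in\mathrm{BMO}$ and $\omega_Q=1$, the measure of $E\cap\{|x|\le K\}$ tends to $0$ uniformly as $K'\to\infty$. Using the bound on $\|f\|_\star$, choose $K$ and then $K'$, independently of $Q$ and $P$, so that $\|V_E\|_{m,2Q}\le\varepsilon$.

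The norm $\|\omega1_{E^c}f\|_p$ is bounded in terms of $K$ and $K'$. Also $T(1_{E^c}f)=D(P-V-V_E)$ in $2Q$.

Undoing the normalization gives the following. For every cube $R$ and every $P\in\mathcal E^m(8R)$ with $L^mP=0$, there is $V'$ such that
$$\|V'\|_{m,2R}\le2\varepsilon\|P\|_{m,8R},\qquad\ell(R)^d\langle\omega D(P-V')\rangle_{p,R}\le C'_\varepsilon\,\omega_R\|P\|_{m,8R}.\tag{6.1}$$

*Step 2: one subdivision.* Fix $m$ with $2m>n/2+\gamma+2$. Let $U\in\mathcal E^m(2Q)$, and divide $Q$ into $J^n$ equal cubes $R$, where $J\ge8$. Then $8R\subset2Q$.

Let $G$ be the inverse of $L$ on $8R$ with zero boundary values. Put $U'=G^mL^mU$ and $P=U-U'$. Then $L^mP=0$, and energy estimates give
$$\|U'\|_{m,8R}\le CJ^{n/2-2m}\|U\|_{m,2Q},\qquad\|P\|_{m,8R}\le CJ^{n/2}\|U\|_{m,2Q},$$
with $C$ independent of $J$.

Apply (6.1) with $\varepsilon=J^{-2m}$, and put $U_R=U'+V'$. For a fixed large $J$,
$$\|U_R\|_{m,2R}\le J^{-\gamma-2}\|U\|_{m,2Q},\qquad\ell(R)^d\langle\omega D(U-U_R)\rangle_{p,R}\lesssim\omega_R\|U\|_{m,2Q}.$$

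*Step 3: iteration.* Normalize at $Q$ and assume $\|U\|_{m,2Q}=1$. Repeat Step 2 for each pair $(R,U_R)$, and continue. Cubes of generation $j$ satisfy $\|U_R\|_{m,2R}\le J^{-j(\gamma+2)}$ and, by (2.3), $\omega_R\lesssim J^{j\gamma}$.

Let $F_j=\sum_R1_RDU_R$, summed over generation $j$, so that $F_0=DU$ on $Q$. Then
$$\|F_j\|_{L^2(Q)}\to0,\qquad\|\omega(F_j-F_{j+1})\|_{L^p(Q)}\lesssim J^{-j}.$$
Summing and using Fatou's lemma gives $\|\omega DU\|_{L^p(Q)}\lesssim\|U\|_{m,2Q}$.

Now let $DLu=0$ in $4Q$. If $d=0$, Caccioppoli's inequality gives $\|u\|_{m,2Q}\lesssim\langle Du\rangle_{2,4Q}$. If $d=1$, the same holds after subtracting the mean of $u$, by Poincaré's inequality and (3.1). This proves $\mathrm{RH}_d(L,p,\omega)$. ∎

By Lemma 3.1, condition (a) follows once the criterion is verified for both $(L,d,p,\omega)$ and $(L^*,0,p',\omega^{-1})$. We use that boundedness of $T$ on $L^p(w)$ implies boundedness of $T^*$ on $L^{p'}(w^{1-p'})$. In condition 2, a bound $C_m\varepsilon$ is enough.

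### 6.3. Proof that (r) implies (a)

Let $k=m+2$ and $0<t\le1$. For the two verifications, use respectively
$$DL(1+tL)^{-k}\qquad\text{and}\qquad L^*(1+tL^*)^{-k}D^*.$$
Both have the form $T=D_1\mathcal L(1+t\mathcal L)^{-k}D_2$. Here $\mathcal L$ is $L$ or $L^*$, $D_1$ is the derivative required in the criterion, and $D_2$ is $I$ or $-\operatorname{div}$. By (r), $T$ has the required weighted bound for each fixed $t$.

Given $P$, solve $\mathcal LP_1=P$ with $P_1\in H_0^1(8Q)$. Put $h=1_{8Q}(1+t\mathcal L)^kP_1$, which is bounded in $H^1(8Q)$. If $D_2=I$, take $f=h$. Otherwise take
$$f(x)=-1_{8Q}(x)\,e_1\int_{-4}^{x_1}h(s,x_2,\dots,x_n)\,ds.$$
In both cases $D_2f=h$ in $8Q$ and $\|f\|_\star\lesssim1$. This gives condition 1.

The function $W=(1+t\mathcal L)^{-k}D_2f-P_1$ satisfies $(1+t\mathcal L)^kW=0$ in $8Q$. By Lemma 5.1,
$$\|\mathcal LW\|_{m,2Q}\lesssim t^{-1/2}e^{-c/\sqrt t}.$$
Since $Tf=D_1(P+\mathcal LW)$ in $2Q$, condition 2 holds for a small $t$ depending on $m$ and $\varepsilon$.

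Finally, for $0\le j\le m$, the operator $\mathcal L^{j+1}(1+t\mathcal L)^{-k}D_2$ is a linear combination of the operators $(1+t\mathcal L)^{-i}D_2$ with $i\ge1$. These map $L^2$ into $H^1$, which gives condition 3. ∎

### 6.4. Proof that (e) implies (a) in Theorem B

*The criterion for $(L,1,p,\omega)$.* Take $W$ from Lemma 5.3 with $k=m+1$. Let $T=\mathcal R$ and $f=1_{(5Q)^c}L^{1/2}W$. Condition 1 holds. By (2.1),
$$\mathcal Rf=\nabla W-\mathcal R(1_{5Q}L^{1/2}W).$$
By Lemma 5.2(2), the last term is the gradient of a function of size $O(\varepsilon)$ in $\mathcal E^m(2Q)$. This gives condition 2. The same lemma gives condition 3, because $1_Ef$ vanishes on $4Q$.

*The criterion for $(L^*,0,p',\omega^{-1})$.* Solve $L^*P_1=P$ with $P_1\in H^1_0(8Q)$. Apply Lemma 5.3 to $L^*$ and $P_1$, with $m+1$ in place of $m$ and $k=m+2$. We obtain $W$ such that $F=(L^*)^{1/2}W$ satisfies
$$\|L^*W-P\|_{m,5Q}+\|F\|_{m+2,5Q}\lesssim\varepsilon,\qquad\|F\|_\star+\|\nabla F\|_\star\le C_\varepsilon.$$

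Choose $\eta\in C_c^\infty(5Q)$ with $\eta=1$ on $4Q$. Let $T=\mathcal R^*$ and $f=A^*\nabla((1-\eta)F)$. Condition 1 holds. By (2.1),
$$\mathcal R^*f=L^*W-\mathcal R^*\big(A^*\nabla(\eta F)\big).$$
On $4Q$ we have $\operatorname{div}A^*\nabla(\eta F)=-L^*F$. So Lemma 5.2(3) shows that the last term is $O(\varepsilon)$ in $\mathcal E^m(2Q)$, which gives condition 2. The same lemma gives condition 3, because $f$ vanishes on $4Q$.

This completes the proofs of Theorems A and B. ∎

## 7. The corollary and two examples

**Proof of Corollary C.** The theorems identify the exact ranges. If $p\in J_w\cup K_w$, then $w^{1-p'}\in A_\infty$ by Lemma 3.1. Together with $w\in A_\infty$, this gives $w\in A_p$.

For openness, write $w^{1/\tilde p}=\omega e^b$, where $b=(1/\tilde p-1/p)\log w$. The BMO norm of $b$ tends to $0$ as $\tilde p\to p$. By John–Nirenberg, for any fixed $s<\infty$ we have $\langle e^{\pm b}\rangle_{s,Q}\lesssim(e^{b})_Q^{\pm1}$ when $\tilde p$ is close to $p$. Lemma 3.2 and Hölder's inequality then give both conditions of Lemma 3.1 for $(\tilde p,w^{1/\tilde p})$. ∎

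**Example 1: Meyers' operator.** On $\mathbb R^2$, with polar coordinates $(r,\theta)$, let
$$A=a^{-1}e_r\otimes e_r+a\,e_\theta\otimes e_\theta,\qquad a>0,$$
and put $\beta=\min(a-1,1)$. By separation of variables, the $H^1$ solutions of $Lu=\text{constant}$ in a disc about $0$ have the form
$$u=c\,r^2+\sum_{k\in\mathbb Z}c_kr^{a|k|}e^{ik\theta}.$$
Combine this expansion with interior estimates away from $0$, where $A$ is smooth and homogeneous of degree zero. After subdividing cubes, we get
$$|H(x)|\lesssim\frac{|x|^\beta}{\langle|\cdot|^\beta\rangle_{2,Q}}\langle H\rangle_{2,2Q},\qquad|v(x)|\lesssim\langle v\rangle_{2,2Q}\qquad(x\in Q)$$
for $H\in\mathcal H_1(L,2Q)$ and $v\in\mathcal H_0(L,2Q)$.

Both bounds are attained up to constants. Take $v=1$, and take $H=\nabla(r^a\cos\theta)$ if $a\le2$, or $H=\nabla r^2$ if $a\geq2$. Hence $w\in A^1_p(L)$ exactly when
$$\langle|\cdot|^\beta\omega\rangle_{p,Q}\langle\omega^{-1}\rangle_{p',Q}\lesssim\langle|\cdot|^\beta\rangle_{2,Q}.$$
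By Theorem B,
$$\mathcal R\text{ is bounded on }L^p(|x|^\alpha)\iff-2-p\beta<\alpha<2(p-1).$$

For $a=1/2$ we have $(q_-,q_+)=(1,4)$. With $w=|x|^6$, the set $\mathcal W_w(q_-,q_+)$ is empty, so the Riesz transform theorem of [AM] gives no exponent. The exact range is $4<p<16$. For $a>1$, the admissible weights include some that are not locally integrable.

**Example 2: the question of [AM, §3].** For $n\ge3$, Frehse constructed a complex elliptic matrix with a weak solution that, for some $s<\infty$, is not in $L^s$ near the origin ([Fr]; see [HMM, §2]). Replace this matrix by the identity outside the unit ball. Theorem A with $w=1$ gives $p_+<\infty$.

Let $|x_0|=3$, $0<\alpha<n$ and $w=1+|x-x_0|^{-\alpha}$. Then $w\in A_1$, and
$$\mathcal W_w(p_-,p_+)=\big(p_-,(1-\alpha/n)p_+\big),$$
which is empty when $\alpha$ is close to $n$. We show that nevertheless $J_w\supset(p_-,p_+)$.

Fix $p\in(p_-,p_+)$. By Theorem A, $\mathrm{RH}_0(L,p,1)$ holds. Consider first a cube $Q$ smaller than a fixed small size. Either $w\approx1$ on $Q$, or $A=I$ on $2Q$. In the first case, the inequality in $\mathrm{RH}_0(L,p,\omega)$ is the unweighted one. In the second, it follows from local boundedness of harmonic functions and $w\in A_p$.

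A larger cube has $\omega_Q\approx1$. Divide it into small cubes $R$ of side comparable to $1$. For a solution $u$ in $8Q$, the case just treated, (3.2) with weight $1$, and the unweighted inequality give
$$\int_Q|\omega u|^p\lesssim\sum_R\langle u\rangle_{2,2R}^p\lesssim\int_{4Q}|u|^p\lesssim|Q|\langle u\rangle^p_{2,8Q}.$$
The same argument applies to $(L^*,p',\omega^{-1})$. Thus $w\in A_p^0(L)$.

So $J_w$ and $\mathcal W_w(p_-,p_+)$ can have different endpoints, and $L$ can have a bounded functional calculus on $L^p(w)$ when $\mathcal W_w(p_-,p_+)$ is empty.
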